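\documentclass[a4paper,10pt,reqno]{amsart}
\usepackage{amssymb}
\usepackage{enumerate}
\usepackage[T1]{fontenc}
\numberwithin{equation}{section}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{problem}[theorem]{Problem}
\newtheorem{claim}{Claim}[theorem]
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}

\newcommand{\mc}[1]{\mathcal{#1}}
\newcommand{\om}{\omega}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\SI}{\mathbb{S}(\mathcal{I})}
\newcommand{\dom}{\operatorname{dom}}
\newcommand{\ran}{\operatorname{ran}}
\newcommand{\hgt}{\operatorname{ht}}
\newcommand{\cat}{{}^{\frown}}

\title{Toronto spaces of arbitrary height}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
A scattered space of height $\alpha$ is $\alpha$-Toronto if it is homeomorphic
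to each of its subspaces of height $\alpha$. Gruenhage and Moore constructed
countable $\alpha$-Toronto spaces in ZFC for $\alpha\le\om$, and consistently
for all $\alpha<\om_1$. Using cone systems governed by an ideal, we prove in ZFC
that there is a countable $\alpha$-Toronto space for every $\alpha<\om_1$, and
an $\alpha$-Toronto P-space for every ordinal $\alpha$. Finally, we show that
under PFA every Hausdorff Toronto space of size $\om_1$ is discrete.
\end{abstract}

\maketitle

\section{Introduction}

All spaces in this paper are Hausdorff. Recall that the \emph{Cantor-Bendixson
levels} of a space $X$ are obtained by recursion: $I_\alpha(X)$ consists of the
points which are isolated after
$I_{<\alpha}(X)=\bigcup_{\beta<\alpha}I_\beta(X)$ has been removed. When the
levels exhaust $X$, the space is \emph{scattered}. Its \emph{height} $\hgt(X)$
is then the first $\alpha$ with $I_\alpha(X)=\emptyset$, and its \emph{cardinal
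sequence} is $\langle |I_\alpha(X)|:\alpha<\hgt(X)\rangle$. A \emph{P-space} is
a space whose $G_\delta$ sets are open.

A \emph{Toronto space} is one that is homeomorphic to all its subspaces of full
cardinality, and the Toronto problem asks whether such a space of size $\om_1$
must be discrete. A counterexample has to be scattered of height $\om_1$. This
led Stepr\=ans \cite{St} to call a scattered space of height $\alpha$ an
\emph{$\alpha$-Toronto space} if it is homeomorphic to all its subspaces of
height $\alpha$, and to ask about the existence of such spaces, in particular
for $\alpha=\om$. In \cite{GM}, Gruenhage and Moore obtained the following
result.

\smallskip
\noindent{\bf Theorem.} {\em There is a countable $\alpha$-Toronto space for
each $\alpha\le\om$. It is consistent that there is one for each
$\alpha<\om_1$.}
\smallskip

This leaves open whether the second statement is provable in ZFC, and we know of
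no later progress on that problem. Our main result, Theorem \ref{tm:main},
solves it: \emph{in ZFC, there is a countable 0-dimensional $\alpha$-Toronto
space for every $\alpha<\om_1$}. All these examples lie in a single countable
space whose scattered subspaces are classified up to homeomorphism by their
cardinal sequences.

Our spaces are described by cone systems, which resemble those used by
Mart\'{\i}nez and Soukup \cite{MS}. One assigns a cone $U(x)$ to each point $x$,
and obtains the neighborhoods of $x$ by deleting smaller cones from $U(x)$.
Deleting finitely many cones gives locally compact spaces. They delete countably
many, and obtain locally Lindel\"of P-spaces. In Section \ref{sc:cone} we let an
arbitrary ideal decide which families of cones may be deleted, and we isolate a
property of the ideal, called flexibility, which yields $\alpha$-Toronto spaces.
The plan of reducing the problem to the homogeneity of one filter, and of
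writing every subspace as a sum of standard pieces, is due to Gruenhage and
Moore \cite{GM}.

For P-spaces a flexible ideal can be written down explicitly. So in Section
\ref{sc:P} we obtain in ZFC \emph{an $\alpha$-Toronto P-space for every ordinal
$\alpha$} (Theorem \ref{tm:P}).

The countable case is harder, because the ideal cannot be $\sigma$-complete. In
Section \ref{sc:systems} we start from a completely separable almost disjoint
family and build an $\om_1$-sequence of families of partial functions, each of
which absorbs the earlier ones under composition. In Section \ref{sc:main} this
sequence gives a flexible ideal on $\om$.

We also obtain an $\om_1$-Toronto space of size $\om_1$ (Corollary
\ref{cr:om1}), but its levels are uncountable. In Section \ref{sc:PFA} we show
that no construction can produce a non-discrete Toronto space of size $\om_1$
from $2^{\om}=2^{\om_1}$ or from MA$+\neg$CH alone: by Theorem \ref{tm:PFA},
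\emph{under PFA there is no such space}. For regular spaces this was known.

\section{Toronto spaces from cone systems}\label{sc:cone}

Ideals are assumed to be proper and to contain all finite sets. Sets outside the
ideal are \emph{positive}. For a partial function $f$ we write
$f[Y]=\{f(x):x\in Y\cap\dom f\}$. We denote by $\lambda\cdot X$ the topological
sum of $\lambda$ copies of $X$. A \emph{$\beta$-cone} is a scattered space of
height $\beta+1$ whose last level is a singleton, and a \emph{cone} is a
$\beta$-cone for some $\beta$.

\begin{definition}
Let $\mc I$ be an ideal on an infinite set $D$. For $t\in D^{<\om}$ and
$N\in\mc I$ put
\[
U(t)=\{s\in D^{<\om}:t\subseteq s\},\qquad
U(t,N)=U(t)\setminus\bigcup_{d\in N}U(t\cat\langle d\rangle).
\]
Let $\SI$ be the set $D^{<\om}$ with $\{U(t,N):N\in\mc I\}$ as a neighborhood
base at $t$.
\end{definition}

\begin{proposition}\label{pr:basic}
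\begin{enumerate}[(1)]
\item $\SI$ is a 0-dimensional Hausdorff space. It is a P-space if $\mc I$ is
$\sigma$-complete.
\item A sum of at most $|D|$ subspaces of $\SI$ embeds into $\SI$.
\item Every scattered subspace of $\SI$ is a sum of cones.
\end{enumerate}
\end{proposition}

\begin{proof}
(1) We have $U(t,N)\cap U(t,N')=U(t,N\cup N')$, and $U(s)\subseteq U(t,N)$ for
$s\in U(t,N)\setminus\{t\}$. So we have defined a topology in which the sets
$U(t,N)$ are open. Let $s\notin U(t,N)$. If $s\subsetneq t$, then
$U(s,\{t(|s|)\})$ misses $U(t,N)$, and otherwise $U(s)$ misses it. Hence
$U(t,N)$ is closed. Distinct points $s,t$ are separated by $U(s)$ or by $U(t)$.
The last statement follows from $\bigcap_nU(t,N_n)=U(t,\bigcup_nN_n)$.

(2) The sets $U(\langle d\rangle)$, $d\in D$, are disjoint clopen copies of
$\SI$.

(3) Let $Y$ be scattered. For $y\in I_\beta(Y)$ choose $V(y)=U(y,N_y)$ with
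$V(y)\cap Y\subseteq\{y\}\cup I_{<\beta}(Y)$. Then $V(y)\cap Y$ is a
$\beta$-cone. If $y\ne y'$ and $V(y)$ meets $V(y')$, then $y$ and $y'$ are
comparable, say $y\subsetneq y'$, and $V(y')\subseteq V(y)$. A point has only
finitely many initial segments, so every $V(y)$ lies in a maximal one. The
maximal ones partition $Y$ into open cones.
\end{proof}

\begin{definition}\label{df:flex}
Let $\mu\le|D|^+$ be an uncountable cardinal. An ideal $\mc I$ on $D$ is
\emph{$\mu$-flexible} iff the following holds. Assume that $0<\beta<\mu$, that
$\langle B_\gamma:\gamma<\beta\rangle$ is a $\subseteq$-decreasing sequence of
positive sets, and that $p:J\to D$ and $r:J\to\beta$, where $|J|\le|D|$. Then
there is an injection $e:J\to D$ such that
\begin{enumerate}[(a)]
\item $e(j)\in B_{r(j)}$ for each $j\in J$,
\item for each $K\subseteq J$, $p[K]\in\mc I$ iff $e[K]\in\mc I$.
\end{enumerate}
\end{definition}

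\begin{theorem}\label{tm:class}
Let $\mc I$ be a $\mu$-flexible ideal on $D$, and let $\kappa=|D|$.
\begin{enumerate}[(1)]
\item For each $\beta<\mu$ the space $\SI$ contains a $\beta$-cone $T_\beta$,
and every $\beta$-cone in $\SI$ is homeomorphic to $T_\beta$.
\item Let $Y\subseteq\SI$ be scattered of height $\alpha<\mu$. If
$\alpha=\beta+1$, then $Y\cong|I_\beta(Y)|\cdot T_\beta$. Otherwise $Y$ is
homeomorphic to $\Sigma_\alpha=\bigoplus_{\gamma<\alpha}\kappa\cdot T_\gamma$.
\end{enumerate}
\end{theorem}

\begin{corollary}\label{cr:toronto}
If $\mc I$ is $\mu$-flexible, then $\SI$ contains an $\alpha$-Toronto space for
each $\alpha<\mu$.
\end{corollary}

\begin{proof}
Passing to a subspace cannot raise the level of a point. So every subspace of
$T_\beta$ of height $\beta+1$ is a $\beta$-cone, and $T_\beta$ is
$(\beta+1)$-Toronto. If $\alpha$ is not a successor, then $\Sigma_\alpha$ embeds
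into $\SI$, and it is $\alpha$-Toronto by Theorem \ref{tm:class}(2).
\end{proof}

\begin{proof}[Proof of Theorem \ref{tm:class}]
We prove (1) by induction on $\beta$. A $0$-cone is a singleton, so let
$\beta>0$. For $\gamma<\beta$, the space $T_\gamma\oplus\Sigma_\gamma$ is a
$\gamma$-cone, and it embeds into $\SI$ by Proposition \ref{pr:basic}(2). Thus
\begin{equation}\label{eq:absorb}
T_\gamma\cong T_\gamma\oplus\Sigma_\gamma .
\end{equation}

To obtain $T_\beta$, place a copy of $\Sigma_\beta$ in each
$U(\langle d\rangle)$ and add the empty sequence. Every neighborhood of the
empty sequence includes one of these copies, so the result is a $\beta$-cone.

Now let $Y\subseteq\SI$ be any $\beta$-cone, with $I_\beta(Y)=\{y\}$. Put
$Y_d=Y\cap U(y\cat\langle d\rangle)$ for $d\in D$, and then add the clopen set
$Y\setminus U(y)$ to one of the $Y_d$. So $Y\setminus\{y\}=\bigoplus_dY_d$, and
the sets $Y\setminus\bigcup_{d\in N}Y_d$ with $N\in\mc I$ form a neighborhood
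base at $y$. By Proposition \ref{pr:basic}(3) and \eqref{eq:absorb}, we can
write $Y_d$ as a sum of cones in such a way that a $\gamma$-cone occurs for
every $\gamma<\hgt(Y_d)$.

Let $\{C_j:j\in J\}$ list all these cones, and define $p:J\to D$ and
$r:J\to\beta$ by requiring that $C_j$ is an $r(j)$-cone contained in
$Y_{p(j)}$. Then $|J|\le\kappa$. Writing
$\mc J=\{K\subseteq J:p[K]\in\mc I\}$, we see that
\begin{equation}\label{eq:base}
\Big\{Y\setminus\bigcup_{j\in K}C_j:K\in\mc J\Big\}
\text{ is a neighborhood base at $y$.}
\end{equation}
The sets
\[
B_\gamma=p[r^{-1}\{\gamma\}]=\{d\in D:\hgt(Y_d)>\gamma\}\qquad(\gamma<\beta)
\]
are decreasing. They are positive, because $y$ is an accumulation point of
$I_\gamma(Y)$.

Let $Y'\subseteq\SI$ be another $\beta$-cone, and define the corresponding
primed objects. Apply flexibility to $\langle B'_\gamma:\gamma<\beta\rangle$,
$p$ and $r$ to get $e:J\to D$. For $j\in J$ pick $u(j)\in J'$ with
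$p'(u(j))=e(j)$ and $r'(u(j))=r(j)$. Then $u:J\to J'$ is injective,
$r'\circ u=r$, and $K\in\mc J$ iff $u[K]\in\mc J'$. By symmetry there is an
injection $u':J'\to J$ with the analogous properties.

The proof of the Schr\"oder-Bernstein theorem gives a set $J_0\subseteq J$ and a
bijection $v:J\to J'$ which agrees with $u$ on $J_0$ and with $(u')^{-1}$ on
$J\setminus J_0$. (This device is used for homogeneous ideals in \cite{KT}.)
Clearly $r'\circ v=r$. Considering $K\cap J_0$ and $K\setminus J_0$ separately,
we get that $K\in\mc J$ iff $v[K]\in\mc J'$. By the inductive hypothesis there
are homeomorphisms $C_j\to C'_{v(j)}$. By \eqref{eq:base}, their union together
with $y\mapsto y'$ is a homeomorphism of $Y$ onto $Y'$. So (1) holds, and
\eqref{eq:absorb} is valid for all $\gamma<\mu$.

To prove (2), write $Y$ as a sum of at most $\kappa$ cones. If
$\alpha=\beta+1$, exactly $|I_\beta(Y)|$ of them are $\beta$-cones. Merge all
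the others into one of these and apply (1). If $\alpha$ is a limit ordinal, then
$\gamma$-cones occur for cofinally many $\gamma<\alpha$. After
\eqref{eq:absorb} is applied to every summand, each $T_\gamma$ with
$\gamma<\alpha$ occurs exactly $\kappa$ times. The case $\alpha=0$ is trivial.
\end{proof}

\section{Toronto P-spaces}\label{sc:P}

\begin{theorem}\label{tm:P}
For every ordinal $\alpha$ there is a 0-dimensional $\alpha$-Toronto P-space of
cardinality at most $2^{|\alpha|+\om}$.
\end{theorem}

\begin{proof}
Put $\mu=(|\alpha|+\om)^+$, $\kappa=2^{|\alpha|+\om}$, and let $D$ be the set of
all sequences in $\kappa$ of length less than $\mu$. So $|D|=\kappa\ge\mu$. Say
that $A\subseteq D$ is \emph{dense above} $s$ if every extension of $s$ has an
extension in $A$. Let $\mc I$ consist of the sets which are dense above no $s$.
Increasing sequences in $D$ of length less than $\mu$ have upper bounds, so
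$\mc I$ is a $\mu$-complete ideal. By Proposition \ref{pr:basic} and Corollary
\ref{cr:toronto}, it is enough to show that $\mc I$ is $\mu$-flexible.

Let $\langle B_\gamma:\gamma<\beta\rangle$, $J$, $p$ and $r$ be as in Definition
\ref{df:flex}. We may assume that $J\subseteq\kappa$. Fix $s_\gamma$ such that
$B_\gamma$ is dense above $s_\gamma$. Every extension of $s_\gamma$ has $\kappa$
extensions in $B_\gamma$, so we can recursively choose distinct elements
\[
e(j)\in B_{r(j)}\quad\text{with}\quad
e(j)\supseteq s_{r(j)}\cat p(j)\cat\langle j\rangle .
\]
As $\mc I$ is $\mu$-complete, it suffices to check \ref{df:flex}(b) for sets
$K\subseteq r^{-1}\{\gamma\}$, where $\gamma<\beta$.

If $p[K]$ is dense above $u$, then $e[K]$ is dense above $s_\gamma\cat u$.

Assume that $p[K]\in\mc I$, and let $s\in D$. If $s$ is incomparable with
$s_\gamma$, it has no extension in $e[K]$. Otherwise extend $s$ to some
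$s_\gamma\cat u$ such that $u$ has no extension in $p[K]$. If $j\in K$ and
$e(j)\supseteq s_\gamma\cat u$, then $p(j)\cat\langle j\rangle\subseteq u$, so
$j\in\ran u$. There are fewer than $\mu$ such $j$. Hence some immediate
successor of $s_\gamma\cat u$ has no extension in $e[K]$. Thus $e[K]\in\mc I$.
\end{proof}

\section{Basic properties of separable systems}\label{sc:systems}

We write $=^*$ and $\subseteq^*$ for equality and inclusion modulo finite sets,
and we say that $Y$ \emph{hits} $A$ if $Y\cap A$ is infinite. We need the
following ZFC result on completely separable families. It goes back to Balcar,
Do\v{c}k\'alkov\'a and Simon \cite{BDS}; see \cite{Si} and \cite{GS}. Note that
the family is not claimed to be maximal.

\smallskip
\noindent{\bf Theorem.} {\em There is an infinite almost disjoint family $\mc A$
of infinite subsets of $\om$ such that every set which hits infinitely many
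members of $\mc A$ includes a member of $\mc A$.}
\smallskip

Fix such a family $\mc A$. We shall work with a version of this notion for
functions.

\begin{definition}
Let $\Phi$ be a set of partial functions from $\om$ to $\om$, each with infinite
range. For $Y\subseteq\om$ put $\Phi(Y)=\{f\in\Phi:f[Y]\text{ is infinite}\}$.
We call $\Phi$ a \emph{separable system} iff it is infinite and
\begin{enumerate}[(S1)]
\item $f[\dom g]$ is finite for distinct $f,g\in\Phi$,
\item if $\Phi(Y)$ is infinite, then $f[Y]=\om$ for some $f\in\Phi$.
\end{enumerate}
\end{definition}

For example, choosing one surjection $A\to\om$ for each $A\in\mc A$ gives a
separable system.

For partial functions from $\om$ to $\om$, write $f\approx g$ iff
$f^{-1}\{n\}=g^{-1}\{n\}$ for all but finitely many $n$. This equivalence
relation is compatible with composition, and $f\approx g$ implies
$f[Y]=^*g[Y]$ for all $Y$. For sets of partial functions, $\Phi\approx\Psi$
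means that every member of either set is equivalent to a member of the other.
Put
\[
\Psi\circ\Phi=\{g\circ f:g\in\Psi,\ f\in\Phi,\ \ran(g\circ f)
\text{ is infinite}\}.
\]
This operation is associative and compatible with $\approx$. The aim of this
section is the following result.

\begin{theorem}\label{tm:tower}
There are separable systems $\Phi_\nu$ for $\nu<\om_1$ such that every member of
$\Phi_0$ takes each value in $\om$ infinitely often, and
\begin{equation}\label{eq:tower}
\Phi_\nu\circ\Phi_\xi\approx\Phi_\nu\quad\text{for all }\xi<\nu<\om_1 .
\end{equation}
\end{theorem}

\subsection*{Diagonalization}

The first lemma adapts a standard argument about completely separable families.

\begin{lemma}\label{lm:diag}
Let $\Phi$ be a separable system, let $B_0\supseteq B_1\supseteq\dots$, and let
$f_n\in\Phi(B_n)$, $n<\om$, be pairwise distinct. Then there is
$f\in\Phi\setminus\{f_n:n<\om\}$ such that $f[B_0]=\om$ and every $f[B_n]$ is
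cofinite.
\end{lemma}

\begin{proof}
Choose an infinite $Y_n\subseteq B_n\cap\dom f_n$ such that $f_n$ is injective
on $Y_n$ and $\om\setminus f_n[Y_n]$ is infinite. By (S1), $Y_n\cap\dom f_m$ is
finite for $m\ne n$, so we may assume that it is empty for $m<n$. Let
$Y=\bigcup_nY_n$. Then $f_n[Y]=^*f_n[Y_n]$, so $f_n\in\Phi(Y)$ and
$f_n[Y]\ne\om$. By (S2) there is $f\in\Phi$ with $f[Y]=\om$. Since $f\ne f_m$,
each $f[Y_m]$ is finite. Hence $f[B_n]\supseteq f[\bigcup_{m\ge n}Y_m]$ is
cofinite.
\end{proof}

It follows that if $\Phi(Y)$ is infinite, then uncountably many $f\in\Phi$
satisfy $f[Y]=\om$, since otherwise we could list all of them among the $f_n$.
So a separable system contains uncountably many surjections. Also, using
bijections $A\to\om$ for $A\in\mc A$, we see that
\begin{equation}\label{eq:many}
\text{a set hitting infinitely many members of $\mc A$ includes uncountably
many.}
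\end{equation}

\subsection*{A shift invariant family}

Define $\sigma:\Z\times\om\to\Z\times\om$ by $\sigma(k,y)=(k+1,y)$.

\begin{lemma}\label{lm:shift}
There is an almost disjoint family $\mc L$ of infinite subsets of $\Z\times\om$
such that
\begin{enumerate}[(a)]
\item $L\mapsto\sigma[L]$ is a permutation of $\mc L$,
\item $\{(k,y)\in L:k\le n\}$ is finite for all $L\in\mc L$ and $n<\om$,
\item if $Y\subseteq\Z\times\om$ hits infinitely many members of $\mc L$, or
hits $\{k\}\times\om$ for infinitely many $k\ge0$, then $Y$ includes a member of
$\mc L$.
\end{enumerate}
\end{lemma}

\begin{proof}
Pick distinct $A_n\in\mc A$ and a partition $\langle P_n:n<\om\rangle$ of $\om$
with $P_n=^*A_n$. Let $\mc A'=\mc A\setminus\{A_n:n<\om\}$. Let
$\Z_2\supseteq\Z$ be the compact group of $2$-adic integers. For $w\in\Z_2$ and
$n<\om$ put
\[
O_n(w)=\{(k,y)\in\Z\times\om:k\ge n,\ k\equiv w\bmod 2^n\}.
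\]
For fixed $w$ these sets decrease, their intersection is empty, and the
successive differences are infinite. Moreover,
\begin{equation}\label{eq:O}
\sigma^m[O_{n+|m|}(w)]\subseteq O_n(w+m)\quad\text{for }m\in\Z .
\end{equation}

Let $R\subseteq\Z_2$ contain exactly one point of each coset of $\Z$. For
$z\in R$ fix a bijection $b_z:\om\to O_0(z)$ with
$b_z[P_n]=O_n(z)\setminus O_{n+1}(z)$ for all $n$. Define
\[
\mc L_{z+m}=\{\sigma^m[b_z[A]]:A\in\mc A'\}\quad(z\in R,\ m\in\Z),
\qquad \mc L=\bigcup_{w\in\Z_2}\mc L_w .
\]
Then (a) is clear. Members of $\mc A'$ hit no $P_n$, so by \eqref{eq:O} we have
$L\subseteq^*O_n(w)$ for all $L\in\mc L_w$ and $n<\om$. This gives (b). It also
shows that $\mc L$ is almost disjoint, because each $\mc L_w$ is, and for
$w\ne w'$ we have $O_n(w)\cap O_n(w')=\emptyset$ for large $n$.

To prove (c), say that $Y$ is \emph{large at} $w$ if for each $n$ there is $n'$
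such that $Y$ hits $O_n(w)\setminus O_{n'}(w)$.

\begin{claim}
If $Y$ is large at $w$, or hits infinitely many members of $\mc L_w$, then $Y$
includes a member of $\mc L_w$.
\end{claim}

\begin{proof}
By \eqref{eq:O} and the definition of $\mc L_w$, both the hypothesis and the
conclusion are unchanged when $(Y,w)$ is replaced with $(\sigma^m[Y],w+m)$. So
we can assume that $w\in R$. Then $b_w^{-1}[Y]$ hits infinitely many $A_n$ in
the first case, and infinitely many members of $\mc A'$ in the second. By
\eqref{eq:many} it includes a member of $\mc A'$.
\end{proof}

Two cases of (c) remain. Assume first that for infinitely many $w'$ the set $Y$
hits a member of $\mc L_{w'}$. Let $w$ be an accumulation point of these $w'$.
Given $n$, pick such a $w'\ne w$ with $w'\equiv w\bmod2^n$, and pick $n'>n$ with
$w'\not\equiv w\bmod2^{n'}$. Then $Y$ hits
$O_{n'}(w')\subseteq O_n(w)\setminus O_{n'}(w)$. So $Y$ is large at $w$.

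Assume now that $Y$ hits $\{k\}\times\om$ for infinitely many $k\ge0$, and let
$w\in\Z_2$ be an accumulation point of these $k$. Given $n$, pick such a
$k\ge n$ with $k\equiv w\bmod2^n$. Then
$\{k\}\times\om\subseteq O_n(w)\setminus O_{k+1}(w)$, so again $Y$ is large at
$w$.
\end{proof}

By (b), each $L\in\mc L$ has type $\om$ in the lexicographic order. Let
$\lambda_L:L\to\om$ be the order isomorphism. Note that
$\lambda_{\sigma[L]}\circ\sigma=\lambda_L$.

\subsection*{Infinite compositions}

Given a sequence of partial functions, we follow a point for as long as they can
be applied, and we record when and where it stops.

\begin{definition}
Let $\Psi_k$, $k<\om$, be separable systems. For
$\vec g=\langle g_k:k<\om\rangle\in\prod_k\Psi_k$, let $g_{<0}$ be the identity
on $\om$ and $g_{<k+1}=g_k\circ g_{<k}$. Define a partial function
$\rho_{\vec g}$ from $\om$ to $\Z\times\om$ by
\[
\rho_{\vec g}(x)=(k,g_{<k}(x))\quad\text{if }
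x\in\dom g_{<k}\setminus\dom g_{<k+1}.
\]
Let $\Pi(\Psi_0,\Psi_1,\dots)$ be the set of all functions
$\lambda_L\circ\rho_{\vec g}$ with infinite range, where $L\in\mc L$ and
$\vec g\in\prod_k\Psi_k$.
\end{definition}

\begin{lemma}\label{lm:prod}
$\Pi(\Psi_0,\Psi_1,\dots)$ is a separable system, and
\[
\Pi(\Psi_0,\Psi_1,\dots)\approx\Pi(\Psi_1,\Psi_2,\dots)\circ\Psi_0 .
\]
\end{lemma}

\begin{proof}
We begin with two observations. For $Y\subseteq\om$ and $k<\om$ we have
\begin{equation}\label{eq:col}
\rho_{\vec g}[Y]\cap(\{k\}\times\om)=
\{k\}\times\big(g_{<k}[Y]\setminus\dom g_k\big).
\end{equation}
Moreover, for each $L\in\mc L$,
\begin{equation}\label{eq:fin}
\text{if $g_{<k}[Y]$ is finite for some $k$, then
$\lambda_L[\rho_{\vec g}[Y]]$ is finite.}
\end{equation}
Indeed, for $x\in\dom g_{<k}$ the value $\rho_{\vec g}(x)$ depends only on
$g_{<k}(x)$. The other points are sent into $k\times\om$, which contains only
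finitely many points of $L$.

To check (S1), let $(\vec g,L)\ne(\vec h,M)$ and
$Y=\dom(\lambda_M\circ\rho_{\vec h})$. We show that
$\lambda_L[\rho_{\vec g}[Y]]$ is finite. If $\vec g=\vec h$, this set is
contained in $\lambda_L[L\cap M]$. Otherwise let $k$ be least with
$g_k\ne h_k$. Each $y\in g_{<k}[Y]=h_{<k}[Y]$ satisfies $y\in\dom h_k$ or
$(k,y)\in M$. So $g_{<k}[Y]\subseteq^*\dom h_k$, and $g_{<k+1}[Y]$ is finite by
(S1) for $\Psi_k$. Now apply \eqref{eq:fin}. In particular, a member of
$\Pi(\Psi_0,\Psi_1,\dots)$ arises from only one pair $(\vec g,L)$.

\begin{claim}\label{cl:onto}
If $g_{<k}[Y]=\om$ and $g_l$ is surjective for all $l\ge k$, then
$\lambda_L[\rho_{\vec g}[Y]]=\om$ for some $L\in\mc L$.
\end{claim}

\begin{proof}
For $l\ge k$ we have $g_{<l}[Y]=\om$. The set $\om\setminus\dom g_l$ is
infinite, because any other member of $\Psi_l$ has infinite range and maps
$\dom g_l$ to a finite set. Apply \eqref{eq:col} and Lemma \ref{lm:shift}(c).
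\end{proof}

There are infinitely many sequences $\vec g$ of surjections, so the Claim with
$k=0$ and $Y=\om$ shows that $\Pi(\Psi_0,\Psi_1,\dots)$ is infinite.

To check (S2), assume that $\lambda_L[\rho_{\vec g}[Y]]$ is infinite for
infinitely many pairs $(\vec g,L)$. Let $G$ be the set of first coordinates of
these pairs, and let $T$ be the tree of finite initial segments of members of
$G$. By \eqref{eq:fin}, $h_{<k}[Y]$ is infinite for all $\vec h\in G$ and
$k<\om$.

\smallskip\noindent{\bf Case 1.} \emph{$G$ is finite.}

For some $\vec g\in G$ the set $\rho_{\vec g}[Y]$ hits infinitely many members
of $\mc L$. So it includes some $L\in\mc L$, and
$\lambda_L[\rho_{\vec g}[Y]]=\om$.

\smallskip\noindent{\bf Case 2.} \emph{Some
$\langle g_0,\dots,g_{k-1}\rangle\in T$ has infinitely many immediate
successors.}

Then $\Psi_k(g_{<k}[Y])$ is infinite, so there is $g_k\in\Psi_k$ with
$g_{<k+1}[Y]=\om$. Choose surjections $g_l\in\Psi_l$ for $l>k$ and apply Claim
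\ref{cl:onto}.

\smallskip\noindent{\bf Case 3.} \emph{$G$ is infinite and $T$ is finitely
branching.}

There is a branch $\vec g$ of $T$ each of whose finite initial segments is
extended by infinitely many members of $G$. So for infinitely many $k$ there is
$\vec h\in G$ which first differs from $\vec g$ at $k$. For such $k$ and
$\vec h$, the set $h_k[g_{<k}[Y]]$ is infinite and $h_k[\dom g_k]$ is finite.
Hence $g_{<k}[Y]\setminus\dom g_k$ is infinite. By \eqref{eq:col} and Lemma
\ref{lm:shift}(c), $\rho_{\vec g}[Y]$ includes some $L\in\mc L$, and
$\lambda_L[\rho_{\vec g}[Y]]=\om$.

\smallskip
So we have a separable system. Finally, given $\vec g$ and $L$, let
$\vec h=\langle g_{k+1}:k<\om\rangle$. On $\dom g_0$ we have
$\rho_{\vec g}=\sigma\circ\rho_{\vec h}\circ g_0$. Outside $\dom g_0$ the
function $\lambda_{\sigma[L]}\circ\rho_{\vec g}$ takes only finitely many
values. Therefore
\[
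\lambda_{\sigma[L]}\circ\rho_{\vec g}\approx
(\lambda_L\circ\rho_{\vec h})\circ g_0 .
\]
Since $\sigma$ permutes $\mc L$, the second statement of the lemma follows.
\end{proof}

\begin{proof}[Proof of Theorem \ref{tm:tower}]
For each $A\in\mc A$ choose a function $A\to\om$ which takes every value
infinitely often, and let $\Phi_0$ be the set of these functions. We continue by
recursion.

Put $\Phi_{\nu+1}=\Pi(\Phi_\nu,\Phi_\nu,\dots)$. By Lemma \ref{lm:prod},
$\Phi_{\nu+1}\approx\Phi_{\nu+1}\circ\Phi_\nu$. For $\xi<\nu$ we get
\[
\Phi_{\nu+1}\circ\Phi_\xi\approx\Phi_{\nu+1}\circ\Phi_\nu\circ\Phi_\xi
\approx\Phi_{\nu+1}\circ\Phi_\nu\approx\Phi_{\nu+1}.
\]

If $\nu$ is a limit ordinal, choose $\nu_0<\nu_1<\dots$ cofinal in $\nu$, and
put $\Phi_\nu=\Pi(\Phi_{\nu_0},\Phi_{\nu_1},\dots)$. Given $\xi<\nu$, pick $k$
with $\xi<\nu_k$ and write
$\Theta=\Pi(\Phi_{\nu_{k+1}},\Phi_{\nu_{k+2}},\dots)$. By Lemma \ref{lm:prod}
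and the inductive hypothesis,
\[
\Phi_\nu\approx\Theta\circ\Phi_{\nu_k}\circ\dots\circ\Phi_{\nu_0}
\approx\Theta\circ\Phi_{\nu_k}.
\]
As $\Phi_{\nu_k}\circ\Phi_\xi\approx\Phi_{\nu_k}$, we obtain
$\Phi_\nu\circ\Phi_\xi\approx\Phi_\nu$.
\end{proof}

\section{A ZFC construction of countable $\alpha$-Toronto spaces}\label{sc:main}

We can now prove the main result.

\begin{theorem}\label{tm:main}
There is a countable 0-dimensional space which contains an $\alpha$-Toronto
space for every $\alpha<\om_1$, and in which any two scattered subspaces with
the same cardinal sequence are homeomorphic.
\end{theorem}

\begin{proof}
By Theorem \ref{tm:class} and Corollary \ref{cr:toronto}, it is enough to find
an $\om_1$-flexible ideal on $\om$. Take $\langle\Phi_\nu:\nu<\om_1\rangle$ from
Theorem \ref{tm:tower}, and let
\[
\mc I=\{Y\subseteq\om:\Phi_\nu(Y)\text{ is finite for every }\nu<\om_1\}.
\]
Since $\Phi_\nu(Y\cup Z)=\Phi_\nu(Y)\cup\Phi_\nu(Z)$, this is an ideal. It
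contains the finite sets, and it is proper because $\Phi_0(\om)=\Phi_0$.

\begin{claim}\label{cl:pos}
For $Y\subseteq\om$ the following are equivalent:
\begin{enumerate}[(a)]
\item $Y$ is positive,
\item $f[Y]$ is cofinite for some $\xi<\om_1$ and $f\in\Phi_\xi$,
\item $\Phi_\nu(Y)$ is infinite for all sufficiently large $\nu<\om_1$.
\end{enumerate}
\end{claim}

\begin{proof}
By (S2), (a) implies (b), and clearly (c) implies (a). Assume (b), and let
$\nu>\xi$. For each $h\in\Phi_\nu$ the set $h[f[Y]]=^*\ran h$ is infinite. So by
\eqref{eq:tower} there is $h^*\in\Phi_\nu(Y)$ with $h^*\approx h\circ f$. If
$h_0^*=h_1^*$, then $h_0\circ f\approx h_1\circ f$, and so the infinite set
$\ran(h_0\circ f)$ is almost contained in $h_0[\dom h_1]$. By (S1), $h_0=h_1$.
Thus $\Phi_\nu(Y)$ is infinite.
\end{proof}

\begin{claim}\label{cl:inv}
If $f\in\Phi_\xi$ and $Y\subseteq\dom f$, then $Y\in\mc I$ iff $f[Y]\in\mc I$.
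\end{claim}

\begin{proof}
Assume that $f[Y]$ is positive. By Claim \ref{cl:pos} and (S2), there are
$\nu>\xi$ and $h\in\Phi_\nu$ with $h[f[Y]]=\om$. By \eqref{eq:tower},
$h\circ f$ is equivalent to a member of $\Phi_\nu$, which maps $Y$ onto a
cofinite set. So $Y$ is positive.

Assume that $Y$ is positive. There are $\nu>\xi$ and $h'\in\Phi_\nu$ with
$h'[Y]=\om$. By \eqref{eq:tower}, $h'\approx h\circ g$ for some $h\in\Phi_\nu$
and $g\in\Phi_\xi$. Then $h[g[Y]]$ is cofinite, so $g[Y]$ is positive. In
particular $g[\dom f]$ is infinite, and hence $g=f$.
\end{proof}

Now let $\langle B_\gamma:\gamma<\beta\rangle$, $J$, $p$ and $r$ be as in
Definition \ref{df:flex}, with $\beta$ and $J$ countable. Choose
$\gamma_0\le\gamma_1\le\dots$ below $\beta$ such that every $\gamma<\beta$ is at
most some $\gamma_n$. By Claim \ref{cl:pos} there is a single $\nu$ such that
all the sets $\Phi_\nu(B_{\gamma_n})$ are infinite. So we can pick distinct
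$f_n\in\Phi_\nu(B_{\gamma_n})$, and Lemma \ref{lm:diag} gives $f\in\Phi_\nu$
such that $f[B_\gamma]$ is cofinite for every $\gamma<\beta$.

Fix any $\pi\in\Phi_0$. Since the fibers of $\pi$ are infinite, $\pi\circ f$
takes every value infinitely often on every $B_\gamma$. So we can choose
distinct points
\[
e(j)\in B_{r(j)}\quad\text{with}\quad\pi(f(e(j)))=p(j)\qquad(j\in J).
\]
For $K\subseteq J$ we have $e[K]\subseteq\dom f$, $f[e[K]]\subseteq\dom\pi$ and
$\pi[f[e[K]]]=p[K]$. Applying Claim \ref{cl:inv} twice, we get that
$e[K]\in\mc I$ iff $p[K]\in\mc I$. Hence $\mc I$ is $\om_1$-flexible.
\end{proof}

\begin{corollary}\label{cr:om1}
There is a locally countable, 0-dimensional $\om_1$-Toronto space of size
$\om_1$.
\end{corollary}

\begin{proof}
Let $X=\bigoplus_{\beta<\om_1}T_\beta$, where the $T_\beta$ are the countable
cones given by the ideal above. By Proposition \ref{pr:basic}(3) and Theorem
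\ref{tm:class}(1), a subspace $Y\subseteq X$ of height $\om_1$ is a sum of
$\om_1$ spaces of the form $T_\gamma$, with $\gamma$ unbounded in $\om_1$.
Applying \eqref{eq:absorb} to each summand, we get
$Y\cong\bigoplus_{\gamma<\om_1}\om_1\cdot T_\gamma$. This holds for $Y=X$ as
well.
\end{proof}

\begin{problem}
Is there in ZFC an $\alpha$-Toronto space of size $|\alpha|$ for every infinite
ordinal $\alpha$?
\end{problem}

\section{Toronto spaces of size $\om_1$}\label{sc:PFA}

A non-discrete Toronto space of size $\om_1$ is hereditarily separable and not
Lindel\"of, and it can exist only if $2^{\om}=2^{\om_1}$ (see \cite{St} and
\cite{Br}). So a regular example would be an S-space, and PFA excludes it. This
argument does not cover Hausdorff spaces, since hereditarily separable,
non-Lindel\"of Hausdorff spaces exist in ZFC. To treat them we use the following
result of Todor\v{c}evi\'c (\cite{To83}; see also \cite{To89}).

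\smallskip
\noindent{\bf Theorem.} {\em The following statement $(P)$ is a consequence of
PFA, and it is consistent with MA$+2^{\om}=\om_2$ relative to ZFC. If
$[\om_1]^2=K_0\cup K_1$, then either $[A]^2\subseteq K_0$ for some uncountable
$A\subseteq\om_1$, or there are an uncountable $A\subseteq\om_1$ and an
uncountable family $\mc F$ of pairwise disjoint, non-empty finite subsets of
$\om_1$ such that whenever $\eta\in A$, $F\in\mc F$ and $\eta<\min F$, we have
$\{\eta,\xi\}\in K_1$ for some $\xi\in F$.}

\begin{theorem}\label{tm:PFA}
If $(P)$ holds, in particular under PFA, then every Hausdorff Toronto space of
size $\om_1$ is discrete.
\end{theorem}

\begin{proof}
Suppose that $X$ is a counterexample. We first recall the folklore facts about
$X$. Clearly it has no uncountable discrete subspace. Of two disjoint non-empty
open sets, one has uncountable complement, and adding one of its points to that
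complement gives a copy of $X$ with an isolated point. So every uncountable
subspace has an isolated point, and $I_\gamma(X)$ is countable and non-empty for
$\gamma<\om_1$. Hence $X\cong I_{<\om_1}(X)$ is scattered of height $\om_1$ and
locally countable. The isolated points of any subspace are dense in it, so $X$
is hereditarily separable.

\begin{claim}\label{cl:cover}
For $\xi<\om_1$ let $W_\xi$ be open, and let
$x_\xi\in W_\xi\setminus\bigcup_{\eta<\xi}W_\eta$. Then there is a countable
$E\subseteq X$ with uncountable closure such that for every $\zeta<\om_1$ there
is a finite $F\subseteq\om_1\setminus\zeta$ with
$E\subseteq\bigcup_{\xi\in F}W_\xi$.
\end{claim}

\begin{proof}
This is the usual application of $(P)$ to S-spaces. For $\eta<\xi$ put
$\{\eta,\xi\}\in K_1$ iff $x_\eta\in W_\xi$, and let $K_0$ consist of the other
pairs. The first alternative would give an uncountable discrete subspace, so we
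get $A$ and $\mc F$ as in the second. Any countable dense subset $E$ of
$\{x_\eta:\eta\in A\}$ works.
\end{proof}

For a space $Y$, let $C(Y)$ be the subspace of points having a neighborhood with
countable closure in $Y$. If $C(X)$ were uncountable, we could apply Claim
\ref{cl:cover} with all $\overline{W_\xi}$ countable, and $\overline E$ would be
countable. So $C(X)$ is countable. Let $\alpha=\hgt(C(X))<\om_1$.

\begin{claim}\label{cl:dense}
If $A\subseteq X$ is countable and $\hgt(A)>\alpha$, then
$X\setminus\overline A$ is countable.
\end{claim}

\begin{proof}
Pick $\gamma<\om_1$ with $A\subseteq I_{<\gamma}(X)$, and let
$Y=A\cup\big(X\setminus(\overline A\cup I_{<\gamma}(X))\big)$. Then $A$ is
clopen in $Y$, so $A\subseteq C(Y)$ and $\hgt(C(Y))>\alpha$. Thus
$Y\not\cong X$, and so $Y$ is countable.
\end{proof}

Let $\delta$ be the ordinal power $\om^{\alpha+1}$, and call a countable set
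\emph{high} if its height is at least $\delta$. If $A$ is high and
$\gamma<\delta$, then $A\setminus I_{<\gamma}(A)$ is high, so its closure is
co-countable. Therefore all but countably many $y\in X$ lie in all these
closures, and for such $y$ the set $A\cap V$ is high for every open $V\ni y$.

For $\zeta<\om_1$ the set $H_\zeta=\bigcup_{\gamma<\delta}I_{\zeta+\gamma}(X)$
is high. We choose recursively disjoint countable open sets $W_\xi$, $V_\xi$ and
points $x_\xi\in W_\xi\setminus\bigcup_{\eta<\xi}W_\eta$ such that
\begin{equation}\label{eq:high}
H_\zeta\cap\bigcap_{\xi\in F}V_\xi\text{ is high for all $\zeta<\om_1$ and all
finite $F\subseteq\om_1\setminus\zeta$.}
\end{equation}
At step $\xi$ we have countably many high sets of this form, namely those with
$\zeta\le\xi$ and $F\subseteq\xi\setminus\zeta$. Pick a point $y$ all of whose
neighborhoods have high intersection with each of them. Pick $x_\xi\ne y$
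outside $\bigcup_{\eta<\xi}W_\eta$, and let $W_\xi\ni x_\xi$ and $V_\xi\ni y$ be
disjoint countable open sets.

Now take $E$ from Claim \ref{cl:cover}. Since $\overline E\cong X$, it contains
a high set, so it is co-countable by Claim \ref{cl:dense}. Fix $\zeta$ with
$H_\zeta\subseteq\overline E$, and a finite $F\subseteq\om_1\setminus\zeta$ with
$E\subseteq\bigcup_{\xi\in F}W_\xi$. The open set $\bigcap_{\xi\in F}V_\xi$
misses $E$, but by \eqref{eq:high} it meets $\overline E$. This is a
contradiction.
\end{proof}

\begin{problem}
Can $(P)$ be replaced with MA$+\neg$CH in Theorem \ref{tm:PFA}?
\end{problem}

\end{document}
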